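# Continuous valuations on completely Baire spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Brecht, Goubault-Larrecq, Jia and Lyu proved that continuous valuations on $G_\delta$ subspaces of locally compact sober spaces extend to Borel measures. We give a short proof that uses no earlier topological extension theorem. A failure of countable additivity would leave a remainder whose support violates the Baire category theorem. The argument needs no finiteness assumption on the valuation, and it applies to every completely Baire space.

## 1 Motivation

Why should a continuous valuation, which is defined on open sets only, be countably additive? This is not automatic, even on Hausdorff spaces, as Ji, Xu and Zhao have recently shown [11, Propositions 7 and 8]. On the positive side, Alvarez-Manilla [1] extended locally finite continuous valuations on locally compact sober spaces to Borel measures. Keimel and Lawson [12] derived this from a general extension principle, and de Brecht [3] treated locally finite continuous valuations on quasi-Polish spaces.

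De Brecht, Goubault-Larrecq, Jia and Lyu found a common generalization [5, Theorem 1.1]. They call a space *LCS-complete* if it is homeomorphic to a $G_\delta$ subspace of a locally compact sober space.

**Theorem 1.1.** *If $\nu$ is a continuous valuation on an LCS-complete space $X$, then some Borel measure on $X$ agrees with $\nu$ on all open sets.*

Their proof takes the locally compact sober case as given. It pushes bounded restrictions of $\nu$ into the ambient space, extends each of them by [1, 12], and shows that the extensions form a directed family. It then restricts them to $X$, takes their supremum, and adds a correction where $\nu$ is not locally finite. Countable additivity is thus inherited from the quoted theorem.

We prove countable additivity directly on $X$, from a single topological property. A space is *completely Baire* if each of its closed subspaces is a Baire space.

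**Theorem 1.2.** *If $\nu$ is a continuous valuation on a completely Baire space $X$, then some Borel measure on $X$ agrees with $\nu$ on all open sets.*

Here is the idea. Extend $\nu$ to a finitely additive set function, and cut an open set of finite mass into countably many locally closed pieces. Subtracting the mass carried by the pieces leaves a remainder that vanishes on each piece. Since $\nu$ is continuous, this remainder has a support. If the support were non-empty, one piece would have non-empty interior in it by the Baire property, and the remainder could not vanish on that piece.

Theorem 1.1 follows by the usual proof of Baire's theorem with nested compact sets. The locally compact sober case is then a consequence instead of an input. We never assign a mass to a compact set, and we never glue measures.

Several ingredients are borrowed. That LCS-complete spaces are completely Baire is [5, Corollary 10.4], which generalizes a result of Isbell [10]. It is not used in [5] for extending valuations, and we reprove it. Forming the remainder is a device familiar from the Yosida–Hewitt decomposition [15], and supports of continuous valuations are standard. Heckmann [8] applied the completely Baire property to a related question, the spatiality of countably presentable locales. To our knowledge, its use for countable additivity of valuations is new, and so is Theorem 1.2.

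Section 2 collects three textbook facts. Section 3 contains the topology, and Section 4 proves both theorems.

## 2 Preliminaries

Our topological terminology is that of [6]. No separation axiom is assumed. A set is *saturated* if it is an intersection of open sets. A space is *locally compact* if every neighborhood of a point contains a compact saturated neighborhood of that point. It is *sober* if each irreducible closed set is the closure of exactly one point. It is *Baire* if countable intersections of dense open sets are dense. Open subspaces of Baire spaces are Baire. A *crescent* is a set $U\setminus V$ with $U$ and $V$ open.

A *valuation* on $X$ is a monotone map $\nu$ from the open sets to $[0,\infty]$ such that $\nu(\emptyset)=0$ and the *modular* law $\nu(U)+\nu(V)=\nu(U\cup V)+\nu(U\cap V)$ holds. It is *continuous* if $\nu(\bigcup_i U_i)=\sup_i\nu(U_i)$ for every directed family of open sets.

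The following three facts are classical, and are also taken for granted in [5]. We recall standard proofs of the first two, so that only Carathéodory's theorem is quoted without proof.

**Fact 2.1 (well-filteredness).** *Let $Q_0\supseteq Q_1\supseteq\cdots$ be compact saturated subsets of a sober space. A closed set $K$ that meets every $Q_n$ meets $\bigcap_n Q_n$.*

*Proof.* By compactness and Zorn's lemma, there is a minimal closed $K_0\subseteq K$ meeting every $Q_n$. Any two proper closed subsets of $K_0$ both miss $Q_n$ for large $n$, so they do not cover $K_0$. Hence $K_0$ is irreducible, and is the closure of a point $y$. Every open set containing $Q_n$ meets $K_0$, so it contains $y$. As $Q_n$ is saturated, $y\in Q_n$. ∎

**Fact 2.2 (Smiley–Horn–Tarski [14, 9]; see also Pettis [13]).** *Let $\mathcal L$ be a family of subsets of $X$ that contains $\emptyset$ and is closed under binary unions and intersections. The finite disjoint unions of sets $U\setminus V$, with $U,V\in\mathcal L$, form a ring of sets $\mathcal R$. Every monotone modular map $\nu\colon\mathcal L\to[0,\infty)$ with $\nu(\emptyset)=0$ extends to a finitely additive map $m\colon\mathcal R\to[0,\infty)$.*

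*Proof.* The sets $U\setminus V$ form a semiring, so $\mathcal R$ is a ring. Let $f=\sum_i\chi_{U_i}$ be a finite sum with $U_i\in\mathcal L$, and put $S_k=\{f\geq k\}$. Then
$$\sum_i\nu(U_i)=\sum_{k\geq1}\nu(S_k),$$
by induction on the number of summands. Indeed, adding $\chi_U$ replaces $S_k$ by $S_k\cup(S_{k-1}\cap U)$. This increases the $k$th term by $\nu(S_{k-1}\cap U)-\nu(S_k\cap U)$, and these increments sum to $\nu(U)$.

Hence $I(f)=\sum_i\nu(U_i)$ depends only on $f$, and is additive and monotone in $f$. For $A\in\mathcal R$, write $\chi_A=f-g$ with $f,g$ such sums. Then $m(A)=I(f)-I(g)$ is well defined, non-negative and finitely additive, and it extends $\nu$. ∎

**Fact 2.3 (Carathéodory; see [2, §5]).** *Let $m\geq0$ be countably additive on a ring $\mathcal R$ of subsets of $X$, with $m(\emptyset)=0$. For $E\subseteq X$, put*
$$m^*(E)=\inf\Big\{\sum_n m(A_n)\ \Big|\ A_n\in\mathcal R,\ E\subseteq\bigcup_{n\in\mathbb N}A_n\Big\},\qquad\inf\emptyset=\infty.$$
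*Then $m^*$ is an outer measure that agrees with $m$ on $\mathcal R$. Call $B$ measurable if $m^*(E)\geq m^*(E\cap B)+m^*(E\setminus B)$ for all $E\subseteq X$. The measurable sets form a $\sigma$-algebra, on which $m^*$ is a measure.*

## 3 The Baire property

The next proof condenses those of [5, Propositions 9.1 and 10.3]. It is the only step where local compactness and sobriety are needed.

**Proposition 3.1.** *LCS-complete spaces are completely Baire.*

*Proof.* Let $X=\bigcap_n W_n$, with each $W_n$ open in a locally compact sober space $Y$. A closed subset of $X$ has the form $F=K\cap X$ with $K$ closed in $Y$. Let $O_0$ be an open subset of $Y$ that meets $F$, and let $D_n$, $n\in\mathbb N$, be open subsets of $Y$ whose traces on $F$ are dense in $F$. We must find a point of $F\cap O_0\cap\bigcap_n D_n$.

Given an open set $O_n$ that meets $F$, density provides a point of $F$ in $O_n\cap D_n\cap W_n$. Choose a compact saturated neighborhood $Q_n\subseteq O_n\cap D_n\cap W_n$ of that point in $Y$, and let $O_{n+1}$ be its interior.

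The sets $Q_n$ decrease and all meet $K$. By Fact 2.1, some point of $K$ lies in all of them. That point lies in $O_0$, in every $D_n$, and in $K\cap\bigcap_n W_n=F$. ∎

**Lemma 3.2.** *A crescent with empty interior is nowhere dense. Hence, if countably many crescents cover a non-empty Baire space, one of them has non-empty interior.*

*Proof.* Suppose that the closure of a crescent $U\setminus V$ contains a non-empty open set $O$. Then $O$ meets $U$ and misses $V$. So $O\cap U$ is a non-empty open subset of $U\setminus V$. ∎

## 4 Extensions of continuous valuations

Fix a continuous valuation $\nu$ on a completely Baire space $X$. Let $\mathcal L$ be the family of open sets $U$ with $\nu(U)<\infty$. It is closed under finite unions by modularity, and under taking open subsets by monotonicity. Fact 2.2 yields a ring $\mathcal R$ and a finitely additive map $m\colon\mathcal R\to[0,\infty)$. Every member of $\mathcal R$ is contained in a member of $\mathcal L$.

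**Proposition 4.1.** *The map $m$ is countably additive on $\mathcal R$.*

*Proof.* Let $A\in\mathcal R$ be partitioned into countably many members of $\mathcal R$, and choose $G\in\mathcal L$ containing $A$. We may add $G\setminus A$ to the partition and split each part into finitely many crescents from $\mathcal R$. It therefore suffices to prove $m(G)=\sum_n m(C_n)$ when $G\in\mathcal L$ is the disjoint union of crescents $C_n\in\mathcal R$.

For $E\in\mathcal R$ with $E\subseteq G$, define the remainder
$$\rho(E)=m(E)-\sum_n m(E\cap C_n).$$
The partial sums of the series are at most $m(E)$, so $0\leq\rho\leq m$. Moreover, $\rho$ is finitely additive, hence monotone and finitely subadditive, and $\rho(C_n)=0$ for every $n$. We must show that $\rho(G)=0$.

The open sets $U\subseteq G$ with $\rho(U)=0$ form a directed family. Let $N$ be its union. For every $U$ in the family,
$$\rho(N)=\rho(N\setminus U)\leq m(N\setminus U)=\nu(N)-\nu(U).$$
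By continuity of $\nu$, the right-hand side can be made arbitrarily small. So $\rho(N)=0$.

Suppose that $F=G\setminus N$ is non-empty. It is open in the closed subspace $X\setminus N$, so it is a Baire space, and it is covered by its crescents $C_n\cap F$. By Lemma 3.2, there are an index $n$ and an open set $U\subseteq G$ such that
$$\emptyset\neq U\cap F\subseteq C_n.$$
Then $U\subseteq N\cup C_n$, so $\rho(U)\leq\rho(N)+\rho(C_n)=0$. By the definition of $N$, this gives $U\subseteq N$, although $U$ meets $F$.

Hence $N=G$, and $\rho(G)=0$. ∎

**Theorem 1.2 (recap).** *Some Borel measure on $X$ agrees with $\nu$ on all open sets.*

*Proof.* By Proposition 4.1, Fact 2.3 applies to $m$. It suffices to check that every open set $U$ is measurable and satisfies $m^*(U)=\nu(U)$.

Let $A\in\mathcal R$, say $A\subseteq G\in\mathcal L$. Since $G\cap U\in\mathcal L$, both $A\cap U$ and $A\setminus U$ belong to $\mathcal R$. Every countable cover of a set $E$ by members of $\mathcal R$ therefore splits into a cover of $E\cap U$ and a cover of $E\setminus U$, with the same total mass. So $U$ is measurable.

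If $\nu(U)<\infty$, then $m^*(U)=m(U)=\nu(U)$. If $m^*(U)<\infty$, then $U$ is covered by members of $\mathcal R$, hence by members of $\mathcal L$. In that case $U$ is the directed union of the sets $V\in\mathcal L$ that it contains, so
$$\nu(U)=\sup_V\nu(V)=\sup_V m^*(V)\leq m^*(U)<\infty.$$
Thus $\nu(U)$ and $m^*(U)$ are either both infinite, or both finite and equal. ∎

*Proof of Theorem 1.1.* Combine Proposition 3.1 and Theorem 1.2. ∎

**Remark 4.2.** The authors of [5] observe, at the end of their Section 18, that their proof also covers $\mathbf\Pi^0_2$ subspaces of locally compact sober spaces, that is, complements of countable unions of crescents. Theorem 1.2 covers these too.

Let $Y$ be completely Baire and $X=Y\setminus\bigcup_n C_n$, with each $C_n$ a crescent. Let $F$ be closed in $X$, with closure $K$ in $Y$. Each $C_n\cap K$ misses the dense subset $F$ of $K$, so it is nowhere dense in $K$ by Lemma 3.2. Hence $F=K\setminus\bigcup_n C_n$ is comeager in the Baire space $K$, and is itself Baire. For countably based $T_0$ spaces, this permanence property is part of [4, Theorem 4.1].

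**Remark 4.3.** Theorem 1.2 is strictly more general than Theorem 1.1. De Brecht's countably based space $S_0$ is completely Baire and not quasi-Polish [4, Section 6], so it is not LCS-complete [5, Theorem 9.5]. Theorem 1.2 also applies to all compactly Choquet-complete spaces, since they are completely Baire [7, Proposition 14.1].

**Remark 4.4.** One cannot replace "completely Baire" by "Baire". Let $X=\mathbb N\cup\{\top\}$, whose non-empty open sets are $\{\top\}$ and the cofinite sets containing $\top$. This space is Baire, because $\top$ lies in every non-empty open set. Put $\nu(U)=1$ if $U$ meets $\mathbb N$, and $\nu(U)=0$ otherwise. This is a continuous valuation. A Borel extension would give mass $0$ to each singleton and mass $1$ to the countable set $X$, which is impossible.

## 5 Conclusion

The extension theorem for LCS-complete spaces follows from the Baire category theorem and Carathéodory's construction. Continuity of the valuation gives the remainder a support, and the Baire property forces that support to be empty.

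The completely Baire property does not account for every known case. Locally finite continuous valuations also extend on regular spaces [1], including $\mathbb Q$. This suggests two questions. $(i)$ Is there a natural topological condition that covers both the regular and the completely Baire case? $(ii)$ Can the spaces on which all bounded continuous valuations extend be characterized topologically?
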